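# Sharp dimension bounds for the associated primes of local cohomology

Claude

*Autonomous unpublished manuscript*

---

**ABSTRACT:** Let $M$ be a finitely generated module over a noetherian ring $R$. We prove that the modules $H^j_I(M)$ are $I$-cofinite outside a closed subset of codimension at least two in $V(I)$. This yields an optimal form, valid over all noetherian rings, of Hellus's criterion for the finiteness of $\operatorname{Ass}H^j_I(M)$. For local $R$, this set is finite if $\dim M\le 4$, if $\dim R/I\le 3$, or if $R$ is almost factorial of dimension at most five. The support of $H^j_I(M)$ is closed if $\dim M\le 4$, or if $R$ is local and $\dim M\le5$. None of these bounds can be raised.

---

Local cohomology modules are rarely finitely generated, so one asks for weaker finiteness properties. Throughout, $R$ is a noetherian ring, $I$ is an ideal and $M$ is a finitely generated $R$-module. An $I$-torsion module $N$ is *$I$-cofinite* if all $\operatorname{Ext}^i_R(R/I,N)$ are finitely generated. It then has finitely many associated primes. The modules $H^j_I(M)$ are $I$-cofinite if $\dim R/I\le1$ (Delfino and Marley [10], Bahmanpour and Naghipour [2]), but not always if $\dim R/I=2$ (Hartshorne [13]). Huneke [16] asked about the following property.

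**Property $(*)$:** $\operatorname{Ass}H^j_I(M)$ is finite for all $I$ and all $j$.

Hellus ([14], Theorem 6) showed that a local Cohen-Macaulay ring $R$ satisfies $(*)$ as soon as two kinds of modules have finitely many associated primes: the modules $H^2_{(x,y)}(R)$, and the modules $H^3_{(x_1,x_2,y)}(R)$ with $x_1,x_2$ a regular sequence. He also proved $(*)$ for such rings in dimension at most three, and in dimension four when $R$ is almost factorial (a normal domain with torsion class group). Marley [21] treated all local rings of dimension at most three, and dimensions four and five under regularity assumptions. On the other hand, $(*)$ fails for a five-dimensional local hypersurface (Katzman [18]), for some factorial hypersurfaces (Singh and Swanson [27]) and for some ramified regular local rings (Ma [20]). These results leave open the general local ring of dimension four.

We prove the following strengthening of Hellus's theorem.

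**Theorem 6:** For any noetherian ring $R$ and any finitely generated module $M$, the following are equivalent:

i) $M$ satisfies $(*)$.

ii) Both of the following hold:

a) For all $x,y\in R$, only finitely many $\mathfrak p\in\operatorname{Ass}H^2_{(x,y)}(M)$ satisfy $\dim M_{\mathfrak p}\ge4$.

b) For all $x_1,x_2,y\in R$ such that $(x_1,x_2)$ has height at least two in $R/\operatorname{Ann}M$, only finitely many $\mathfrak p\in\operatorname{Ass}H^3_{(x_1,x_2,y)}(M)$ satisfy $\dim M_{\mathfrak p}\ge5$.

Over a local ring, $(*)$ therefore always holds in dimension four, and it is equivalent to a) alone in dimension five. Theorem 7 shows that neither condition can be omitted and that the numbers 4 and 5 cannot be increased, even for local hypersurfaces.

The essential new point is the restriction on $\dim M_{\mathfrak p}$. It comes from Theorem 4, which says that all $H^j_I(M)$ are $I$-cofinite on a Zariski neighbourhood of any prime $\mathfrak q$ with $\dim(R/I)_{\mathfrak q}\le1$. Hence only finitely many associated primes $\mathfrak p$ satisfy $\dim(R/I)_{\mathfrak p}\le2$. Bahmanpour and Quy [3] obtained this finiteness with 1 in place of 2. For the irrelevant ideal of a graded ring, under hypotheses on the base ring, see Brodmann, Fumasoli and Lim [7].

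The same methods determine the dimensions in which local cohomology always has closed support. Huneke, Katz and Marley [17] proved closedness for local rings of dimension at most four. Bhatt and Ma [4] found counterexamples of dimension five and local counterexamples of dimension six. They left open dimension four and, for local rings, dimension five. Theorem 5 shows that the support is closed in both cases.

We use the following known facts. Put $\operatorname{cd}(I,M)=\sup\{i\mid H^i_I(M)\ne0\}$, and let $D^b_f(R)$ be the bounded derived category of complexes with finitely generated cohomology.

**(A)** If $N$ is any module with $\operatorname{Supp}N\subseteq\operatorname{Supp}M$, then $H^i_I(N)=0$ for $i>\operatorname{cd}(I,M)$ ([11], Theorem 2.2, and direct limits).

**(B)** (Hartshorne-Lichtenbaum; [9], Chapter 8.) Let $R$ be complete local, $I\neq R$ and $\dim M\le d$. Then $H^d_I(M)=0$ if and only if $\dim R/(I+P)>0$ for all $P\in\operatorname{Supp}M$ with $\dim R/P=d$.

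**(C)** Fix generators $\underline a$ of $I$, and let $H^i(\underline a;Y)$ be the Koszul cohomology of a bounded complex $Y$. It is killed by $I$ and equals $H^i(\underline a;R\Gamma_IY)$. The least $i$ with $H^i(\underline a;Y)\ne0$ is the least $i$ with $H^i_I(Y)\neq0$ ([12], Theorem 2.1). We call $Y$ *$I$-finite* if all $H^i(\underline a;Y)$ are finitely generated. An $I$-torsion module is $I$-finite if and only if it is $I$-cofinite ([23], Theorem 2.1).

**(D)** If $R$ is $I$-adically complete, then $R\Gamma_I$ is fully faithful on $D^b_f(R)$, and its essential image contains every $I$-cofinite module [26].

We begin with the case in which $I$ is a prime $\mathfrak q$. *Shrinking* means replacing $R$ by $R_f$ for some $f\notin\mathfrak q$. Let $\mathcal S$ be the Serre class of modules that become finitely generated after shrinking. The first lemma adapts an argument of Melkersson [24].

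**Lemma 1:** Let $\underline a$ generate $\mathfrak q$, and let $N$ be a $\mathfrak q$-torsion module with $H^0(\underline a;N)\in\mathcal S$.

a) If $N_{\mathfrak q}=0$, then $N=0$ after shrinking.

b) If $H^1(\underline a;N)\in\mathcal S$, then $H^i(\underline a;N)\in\mathcal S$ for all $i$.

Proof:

a) After shrinking, $(0:_N\mathfrak q)=0$, and so $N=0$.

b) We use induction on the number of $a_k$ that do not act nilpotently on $N$. If there are none, a power of $\mathfrak q$ kills $N$, and $(0:_N\mathfrak q)\in\mathcal S$ gives $N\in\mathcal S$.

Otherwise let $x$ be such an $a_k$, and put $K_n=(0:_Nx^n)$. Since $x^nN\subseteq N$, the sequence
$$0\to K_n\to N\to x^nN\to0$$
shows that $H^0(\underline a;K_n)$ and $H^1(\underline a;K_n)$ lie in $\mathcal S$. By induction, all $H^i(\underline a;K_n)$ do. Hence $H^0$ and $H^1$ of every $x^nN$ lie in $\mathcal S$, and so does $H^0(\underline a;x^nN/x^{n+1}N)$.

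The module $N_{\mathfrak q}$ has finite-dimensional socle, so it is artinian, and $x^nN_{\mathfrak q}=x^{n+1}N_{\mathfrak q}$ for some $n$. By a), after shrinking there is an exact sequence
$$0\to K_{n+1}/K_n\to x^nN\xrightarrow{\,x\,}x^nN\to0 .$$
As $x$ kills Koszul cohomology, $H^i(\underline a;x^nN)$ is a quotient of $H^i(\underline a;K_{n+1}/K_n)\in\mathcal S$. The first sequence now gives the claim. ∎

For quotients of Cohen-Macaulay rings, results close to the next one follow from the generic local duality of Hochster and Yao [15].

**Theorem 1:** After shrinking, all $H^j_{\mathfrak q}(M)$ are $\mathfrak q$-cofinite.

Proof:

Consider the spectral sequence $E_2^{i,j}=H^i(\underline a;H^j_{\mathfrak q}(M))\Rightarrow H^{i+j}(\underline a;M)$. Suppose that the rows below row $j$ lie in $\mathcal S$. The terms $E^{0,j}$ and $E^{1,j}$ receive no differentials, and their differentials land in lower rows. So $E_2^{0,j},E_2^{1,j}\in\mathcal S$, and row $j$ lies in $\mathcal S$ by Lemma 1. By induction all terms lie in $\mathcal S$. Only finitely many are nonzero, so (C) finishes the proof. ∎

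Next we show that the vanishing in (B) extends from a point to an open set. The starting point is the link between affineness and closed support found in [17].

**Lemma 2:** If $\operatorname{cd}(I,M_{\mathfrak q})\le1$, then $\operatorname{cd}(I,M)\le1$ after shrinking.

Proof:

By (A) we may replace both $R$ and $M$ by $R/\operatorname{Ann}M$. By Serre's criterion, $\operatorname{cd}(I,R)\le1$ means that $\operatorname{Spec}R\setminus V(I)$ is affine. The affine scheme $\operatorname{Spec}R_{\mathfrak q}\setminus V(I)$ is the limit of the noetherian schemes $\operatorname{Spec}R_f\setminus V(I)$ along affine maps. Hence one of these is affine. ∎

**Theorem 2:** Let $d\ge1$, $\dim R_{\mathfrak q}\le d$ and $H^d_I(R)_{\mathfrak q}=0$. Then $\operatorname{cd}(I,R)<d$ after shrinking.

Proof:

By (A) we may assume that $R$ is a domain, and clearly also that $0\ne I\subseteq\mathfrak q$. Then $d=1$ is impossible, and $d=2$ is Lemma 2. Let $d\ge3$ and use induction on $d$.

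Write $I=(a_1,\dots,a_r)$ and put $x=\sum a_kT_k\in R[T]=R[T_1,\dots,T_r]$. For a local ring $(A,\mathfrak n)$ put $A(T)=A[T]_{\mathfrak nA[T]}$. The ring $R_{\mathfrak q}(T)/(x)$ has dimension at most $d-1$. We claim that
$$H^{d-1}_I\big(R_{\mathfrak q}(T)/(x)\big)=0.\tag{1}$$

By faithful flatness and (A), it suffices to show that $H^{d-1}_I(A(T)/(x))=0$ whenever $A$ is the normalization of $\widehat{R_{\mathfrak q}}$ modulo a minimal prime. Such an $A$ is a complete local domain, finite over $\widehat{R_{\mathfrak q}}$. We have $IA\neq0$, because $I$ contains a nonzerodivisor of $\widehat{R_{\mathfrak q}}$. If $\dim A<d$, then $\dim A(T)/(x)<d-1$ and there is nothing to prove.

Let $\dim A=d$. Then $H^d_I(A)=0$ by (A), so $\dim A/IA>0$. The ring $A(T)$ is excellent and normal. Its completion $D$ is therefore a normal domain of dimension $d$, with $\dim D/ID>0$. After inverting any $a_k$, the ring $A[T]/(x)$ becomes a polynomial ring over $A_{a_k}$. By excellence, $D/xD$ is thus normal outside $V(I)$.

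Since $d\ge3$, Grothendieck's connectedness theorem ([9], Chapter 19) says that the punctured spectrum of $D/xD$ is connected. If $\operatorname{Spec}D/xD$ has several irreducible components, each meets another one in a nonclosed point. That point is not normal, so it lies in $V(I)$. If there is only one component, it contains $V(ID)$. In both cases every component meets $V(I)$ in positive dimension. So $H^{d-1}_I(D/xD)=0$ by (B), and (1) follows.

By (1) and induction there is $g\in R[T]\setminus\mathfrak qR[T]$ such that $S=R[T]_g$ satisfies $\operatorname{cd}(I,S/xS)\le d-2$. As $x\in IS$, all $H^i_I(S_x)$ vanish. Thus (A) gives
$$H^i_I(S)\cong H^{i-1}_I(S_x/S)=0\qquad(i\ge d).$$
Let $f\notin\mathfrak q$ be a coefficient of $g$. Then $R_f\to S_f$ is faithfully flat, and so $\operatorname{cd}(I,R_f)<d$. ∎

Condition (B) concerns analytic branches, which cannot in general be separated by shrinking. We therefore allow a second operation. A *neighbourhood* of $\mathfrak q$ is an $R$-algebra $R'$ obtained by finitely many shrinkings and $\mathfrak q$-adic completions. It is noetherian and flat over $R$, and $R'/\mathfrak qR'=(R/\mathfrak q)_f$ for some $f\notin\mathfrak q$. In particular, for every $R$-module $N$,
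$$N\otimes R'=0\quad\Longrightarrow\quad N_{\mathfrak p}=0\ \text{ for all }\mathfrak p\in V(\mathfrak q)\setminus V(f).\tag{2}$$
The complete local ring $(\Lambda,\mathfrak m)=\widehat{R_{\mathfrak q}}$ is the same for all neighbourhoods. When passing to a neighbourhood we keep the names of all ideals and modules.

The following descent theorem is in the spirit of Eisenstein's theorem on the denominators of algebraic power series. It is the reason why no excellence hypothesis is needed.

**Theorem 3:** Put $M'=M\otimes\Lambda$, and let $N\subseteq M'$ be a submodule with $\operatorname{Hom}_\Lambda(N,M'/N)=0$. Then, after passing to a neighbourhood, $N$ is extended from a submodule of $M$.

Proof:

With $\mathfrak q^i=R$ for $i\le0$, put
$$S=\bigoplus_{i\in\mathbb Z}\mathfrak q^it^i,\qquad u=t^{-1}\in S,\qquad F=\bigoplus_{i\in\mathbb Z}\mathfrak q^iMt^i .$$
Let $S'=S\otimes\Lambda$, $F'=F\otimes\Lambda$, $G=\bigoplus_i(N\cap\mathfrak q^iM')t^i\subseteq F'$ and $Q=F'/G$. The element $u$ is a nonzerodivisor on $F$, $F'$ and $Q$. The module $\operatorname{Hom}_{S'}(G,Q)$ embeds in its localization at $u$, which is $\operatorname{Hom}_\Lambda(N,M'/N)[t,t^{-1}]=0$.

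Choose $e\ge1$ such that $u^{e-1}$ kills the $u$-power torsion of $\operatorname{Ext}^1_{S'}(G,Q)$. The module $\operatorname{Hom}_{S'}(G,Q/u^eQ)$ embeds in this torsion, so it is killed by $u^{e-1}$. That is,
$$\text{every $S'$-linear map }G\to Q/u^eQ\text{ has image in }uQ/u^eQ.\tag{3}$$

Let $G_n$ be the kernel of $F\to Q/u^nQ$. For $m\in F$ we have $u^km\in G_{n+k}$ if and only if $m\in G_n$. Since $\mathfrak q^n$ kills $F/u^nF$, we have $F'/u^nF'=(F/u^nF)_{\mathfrak q}$. It follows that $G_n\otimes\Lambda=G+u^nF'$. We claim that after a single shrinking
$$G_n=G_{n+1}+u^nF\qquad\text{for all }n\ge0.\tag{4}$$

Each of these equations holds after tensoring with $\Lambda$. We may therefore shrink so that (4) holds for $n<e$. We may also arrange that the finitely generated $S$-module
$$E=\operatorname{Ext}^1_S(G_e/u^eF,\;F/G_e)$$
embeds in $E_{\mathfrak q}$, and hence in $E\otimes\Lambda$. No further shrinking will be needed.

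Let $n\ge e$ and assume (4) for all smaller indices, so that $G_k=G_n+u^kF$ for $k\le n$. Then
$$0\to F/G_e\xrightarrow{\,u^n\,}G_n/u^eG_n\to G_e/u^eF\to0\tag{5}$$
is exact. On the left, $u^nm\in u^eG_n$ if and only if $m\in G_e$. In the middle, $G_n\cap u^eF=u^eG_{n-e}=u^eG_n+u^nF$. On the right, $G_e=G_n+u^eF$.

After tensoring with $\Lambda$, the outer terms of (5) become $Q/u^eQ$ and $G/u^eG$, and the inclusion $G\subseteq G+u^nF'$ induces a section $\sigma'$. So the class of (5) vanishes in $E\otimes\Lambda$, hence in $E$. Let $\sigma$ be a section of (5).

By (3), $\sigma\otimes1-\sigma'$ takes values in $uQ/u^eQ$. Every element of $G_n$ that represents a value of $\sigma$ therefore maps into $G+u^{n+1}F'$, that is, lies in $G_{n+1}$. These elements, together with $u^nF$, generate $G_n$. This proves (4).

The degree zero part $N_n$ of $G_n$ is the preimage in $M$ of $N+\mathfrak q^nM'$, and (4) says that $N_n=N_{n+1}+\mathfrak q^nM$. So the submodule $N_\infty=\varprojlim N_n/\mathfrak q^nM$ of the $\mathfrak q$-adic completion of $M$ maps onto each $N_n/\mathfrak q^nM$. Consequently $N_\infty\Lambda+\mathfrak q^nM'=N+\mathfrak q^nM'$ for all $n$. Krull's intersection theorem gives $N_\infty\Lambda=N$. ∎

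We now attach two complexes to each analytic branch. They agree generically, and their local cohomology lies on opposite sides of the same degree.

**Lemma 3:** Let $I\subseteq\mathfrak q$ with $\dim(R/I)_{\mathfrak q}\le1$. Let $\mathfrak P\subseteq\Lambda$ be a minimal prime of $J\Lambda$ for some ideal $J\subseteq R$. After passing to a neighbourhood there are $B,C\in D^b_f(R)$ and an integer $c$ such that, with $P=\mathfrak P\cap R$:

a) $B\otimes\Lambda$ and $C\otimes\Lambda$ are supported in $V(\mathfrak P)$, and $B_P\cong C_P\cong\kappa(P)$, the residue field at $P$.

b) $H^i_I(B)=0$ for $i>c$, and $H^i_I(C)=0$ for $i<c$.

Proof:

Let $N$ be the kernel of $\Lambda/J\Lambda\to(\Lambda/J\Lambda)_{\mathfrak P}$. The quotient by $N$ has $\mathfrak P$ as its only associated prime, and $N_{\mathfrak P}=0$. So Theorem 3 applies, and after passing to a neighbourhood $\sqrt{P\Lambda}=\mathfrak P$.

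The ideal $(\mathfrak P\cap R)\Lambda$ can only grow in further neighbourhoods. As $\Lambda$ is noetherian, we may assume that it no longer grows. Put $B=R/P$. In any further neighbourhood $R'$, the ideals $PR'$ and $P'=\mathfrak P\cap R'$ agree at $\mathfrak qR'$. Hence $(B\otimes R')_{P'}=\kappa(P')$, and $B$ keeps property a).

Let $d=\dim\Lambda/\mathfrak P=\dim B_{\mathfrak q}$. Put $c=d$ if $\mathfrak P+I\Lambda$ is $\mathfrak m$-primary, and $c=d-1$ otherwise. By (B), $H^{c+1}_I(B)_{\mathfrak q}=0$. By Theorems 1 and 2 we may shrink so that $\operatorname{cd}(I,B)\le c$, $\operatorname{cd}(\mathfrak q,B)\le d$, and $H^d_{\mathfrak q}(B)$ is $\mathfrak q$-cofinite. Now complete $\mathfrak q$-adically. By (D), there is a morphism $B\to C$ in $D^b_f(B)$ which induces the truncation map
$$R\Gamma_{\mathfrak q}B\to H^d_{\mathfrak q}(B)[-d]=R\Gamma_{\mathfrak q}C .$$

Let $Y\in D^b_f(\Lambda)$ be supported in $V(\mathfrak P)$. By local duality, the Matlis dual of $H^{i+d}_{\mathfrak m}(Y)$, localized at $\mathfrak P$, is naturally the Matlis dual over $\Lambda_{\mathfrak P}$ of $H^i(Y)_{\mathfrak P}$. Thus $C\otimes\Lambda_{\mathfrak P}$ has cohomology only in degree zero, and $B\otimes\Lambda_{\mathfrak P}\to C\otimes\Lambda_{\mathfrak P}$ is an isomorphism. By faithful flatness $B_P\cong C_P$, which proves a).

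It remains to bound $H^i_I(C)$. If $c=d$, then $I$ and $\mathfrak q$ have the same radical in $B_{\mathfrak q}$, so $H^i_I(C)_{\mathfrak q}=0$ for $i<c$. If $c=d-1$, choose $y\in\mathfrak q$ such that $(I,y)R_{\mathfrak q}$ is primary to the maximal ideal. Let $\underline a$ generate $I$. By Nakayama's lemma, $H^i(\underline a;C)_{\mathfrak q}\neq0$ implies $H^{i+1}(\underline a,y;C)_{\mathfrak q}\ne0$, and then $i+1\ge d$ by (C).

In both cases, the finitely generated modules $H^i(\underline a;C)$ with $i<c$ vanish at $\mathfrak q$. After shrinking they vanish, and (C) gives b). ∎

We can now prove the cofiniteness theorem. The induction is modelled on Deligne's construction of perverse coherent truncations, as presented in [1].

**Theorem 4:** Let $\mathfrak q\supseteq I$ be a prime with $\dim(R/I)_{\mathfrak q}\le1$. Then there is $f\notin\mathfrak q$ such that $H^j_I(M)_f$ is $IR_f$-cofinite for all $j$.

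Proof:

Fix $j$. For $X\in D^b_f(R)$, the complex $R\Gamma_IX$ is $I$-finite. So if one of the truncations $\tau^{<j}R\Gamma_IX$ and $\tau^{\ge j}R\Gamma_IX$ is $I$-finite, both are. Call $X$ *good* if this is the case on some neighbourhood. We show, over all neighbourhoods at once, that every $X$ is good. We use noetherian induction on the closed set $\operatorname{Supp}(X\otimes\Lambda)\subseteq\operatorname{Spec}\Lambda$.

If this set is empty, then $X=0$ after shrinking. Otherwise let $\mathfrak P$ be one of its minimal primes, and apply Lemma 3 with $J$ the annihilator of $\bigoplus_iH^i(X)$. The cohomology of $X_P$ is nonzero and has finite total length. Let $a\le b$ be the least and greatest degrees in which it is nonzero. Recall that Hom in $D^b_f(R)$ commutes with localization.

Case $a+c<j$: Choose a morphism $\kappa(P)[-a]\to X_P$ that is injective on $H^a$. Up to a unit of $R_P$ it comes from a morphism $B[-a]\to X$. Let $Z$ be its cone. Since $H^i_I(B[-a])=0$ for $i\ge j$, we have
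$$\tau^{\ge j}R\Gamma_IX\cong\tau^{\ge j}R\Gamma_IZ.$$

Case $a+c\ge j$: Choose a morphism $X_P\to\kappa(P)[-b]$ that is surjective on $H^b$. Up to a unit it comes from a morphism $X\to C[-b]$. Complete this to a triangle $Z\to X\to C[-b]$. Since $b+c\ge j$, we have $H^i_I(C[-b])=0$ for $i<j$, and so
$$\tau^{<j}R\Gamma_IZ\cong\tau^{<j}R\Gamma_IX.$$

In both cases $X$ is good if $Z$ is, $\operatorname{Supp}(Z\otimes\Lambda)\subseteq\operatorname{Supp}(X\otimes\Lambda)$, and the total length of the cohomology at $P$ has dropped by one. After finitely many such steps $\mathfrak P$ has left the support, and the induction hypothesis applies. So $X$ is good.

Let $W=\bigoplus_{i,j}H^i(\underline a;H^j_I(M))$, where $\underline a$ generates $I$. This is a finite direct sum. Apply the result just proved to $X=M$, successively for the finitely many relevant $j$. The triangles
$$H^j_I(M)[-j]\to\tau^{\ge j}R\Gamma_IM\to\tau^{\ge j+1}R\Gamma_IM$$
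show that $W\otimes R'$ is finitely generated for some neighbourhood $R'$ of $\mathfrak q$.

We return to the original ring $R$. The same conclusion holds at each of the finitely many primes $\mathfrak r$ with $I\subseteq\mathfrak r\subseteq\mathfrak q$. By (2), there are a finitely generated submodule $W_0\subseteq W$ and elements $f_{\mathfrak r}\notin\mathfrak r$ such that
$$\operatorname{Supp}(W/W_0)\subseteq V(I)\setminus\bigcup_{\mathfrak r}\big(V(\mathfrak r)\setminus V(f_{\mathfrak r})\big).$$
The set on the right is constructible and contains no prime inside $\mathfrak q$. Its closure therefore misses $\mathfrak q$. So $W_f=(W_0)_f$ for some $f\notin\mathfrak q$, and (C) finishes the proof. ∎

**Corollary 1:** Only finitely many $\mathfrak p\in\operatorname{Ass}H^j_I(M)$ satisfy $\dim(R/I)_{\mathfrak p}\le2$. In particular, $\operatorname{Ass}H^j_I(M)$ is finite if $R$ is local and $\dim R/I\le3$.

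Proof:

Let $\Omega$ be the union of the open sets $\operatorname{Spec}R_f$ given by Theorem 4. Finitely many of them cover $\Omega$, so $\Omega$ contains only finitely many associated primes. Any $\mathfrak p\in V(I)\setminus\Omega$ with $\dim(R/I)_{\mathfrak p}\le2$ is one of the finitely many minimal elements of the closed set $V(I)\setminus\Omega$. ∎

To pass from $\dim(R/I)_{\mathfrak p}$ to $\dim M_{\mathfrak p}$ we use an isomorphism of Hellus ([14], Theorem 3), extended to all noetherian rings by Lewis [19]. The unit ideal has infinite height.

**Lemma 4:** For each $j$ there is an ideal $I'\supseteq I$ of height at least $j-1$ with $H^j_{I'}(M)\cong H^j_I(M)$.

Proof:

Suppose that $h=\operatorname{ht}I<j-1$. Choose $x_1,\dots,x_h\in I$ generating an ideal of height $h$. Choose $y$ lying in exactly those minimal primes of this ideal which do not contain $I$. Then $\operatorname{ht}(I,y)>h$, and $I$ has the same radical as $(x_1,\dots,x_h)$ in $R_y$. So the outer terms of the exact sequence
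$$H^{j-1}_I(M_y)\to H^j_{(I,y)}(M)\to H^j_I(M)\to H^j_I(M_y)$$
vanish. Now repeat with $(I,y)$. ∎

The next corollary raises the bound $j$ of [14], Corollary 2, and of [21] to $j+1$.

**Corollary 2:** Only finitely many $\mathfrak p\in\operatorname{Ass}H^j_I(M)$ satisfy $\dim M_{\mathfrak p}\le j+1$.

Proof:

We may assume that $\operatorname{Ann}M=0$ and, by Lemma 4, that $\operatorname{ht}I\ge j-1$. Then $\dim M_{\mathfrak p}\le j+1$ implies $\dim(R/I)_{\mathfrak p}\le2$, and Corollary 1 applies. ∎

Recall from [8] that $\operatorname{Ass}H^j_I(M)$ is finite if $H^i_I(M)$ is finitely generated for all $i<j$. In particular it is finite for $j\le1$.

**Corollary 3:** $M$ satisfies $(*)$ in each of the following cases:

a) $\dim M\le3$, or $R$ is local and $\dim M\le4$.

b) $R$ is an almost factorial local ring (for example, a regular one) of dimension at most five.

Proof:

We may assume $j\ge2$. Part a) follows from Corollary 2.

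For b), let $I\ne0$. Height one primes are principal up to radical, so $\sqrt I=\sqrt{gJ}$ with $g\in R$ and $\operatorname{ht}J\ge2$. Since $\operatorname{Spec}R\setminus V(I)=\operatorname{Spec}R_g\setminus V(J)$, we have, as in [19],
$$H^j_I(M)\cong H^j_J(M)_g\qquad(j\ge2).\tag{6}$$
Now $\dim R/J\le3$, and Corollary 1 applies. ∎

For the support we gain one more dimension.

**Theorem 5:** Suppose that $\dim M\le4$, or that $R$ is local and $\dim M\le5$. Then $\operatorname{Supp}H^j_I(M)$ is closed for all $I$ and $j$.

Proof:

For $j\ne2$, the set $\operatorname{Ass}H^j_I(M)$ is finite by [8] and Corollary 2. Let $j=2$. By Nagata's topological criterion ([22], Theorem 24.2), it suffices to show the following: if $H^2_I(M)_{\mathfrak q}=0$, then $H^2_I(M)$ vanishes at all points of a nonempty open subset of $V(\mathfrak q)$.

If $\dim M_{\mathfrak q}\ge4$, then $\{\mathfrak q\}$ is open in $V(\mathfrak q)$. So we may assume that $\dim M_{\mathfrak q}\le3$ and $I\subseteq\mathfrak q$. By (2), it is enough to prove that $H^2_I(M)=0$ on a neighbourhood.

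Let $\Pi$ be the finite set of $\mathfrak P\in\operatorname{Supp}(M\otimes\Lambda)$ such that $\dim\Lambda/\mathfrak P=3$ and $\mathfrak P+I\Lambda$ is $\mathfrak m$-primary. Consider the map $M\otimes\Lambda\to\prod_{\mathfrak P\in\Pi}(M\otimes\Lambda)_{\mathfrak P}$. Its kernel vanishes at the primes in $\Pi$, and these are the associated primes of its image. By Theorem 3 we obtain, on a neighbourhood, an exact sequence
$$0\to N\to M\to L\to0$$
with $\operatorname{Ass}(L\otimes\Lambda)=\Pi$ and $\operatorname{Supp}(N\otimes\Lambda)\cap\Pi=\emptyset$.

By (B), $\operatorname{cd}(I,N_{\mathfrak q})\le2$, and therefore $H^2_I(L)_{\mathfrak q}=0$. After shrinking, $I$ and $\mathfrak q$ have the same radical modulo $\operatorname{Ann}L$, so that $H^i_I(L)=H^i_{\mathfrak q}(L)$. Theorem 1 and Lemma 1 a) now give $H^2_I(L)=0$ after shrinking.

All associated primes of $L\otimes\Lambda$ have dimension three. So $H^1_I(L)_{\mathfrak q}=H^1_{\mathfrak m}(L\otimes\Lambda)$ has finite length, by Grothendieck's finiteness theorem ([9], Chapter 9). Its quotient $H=H^2_I(N_{\mathfrak q})$ has finite length too.

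We claim that $H=0$. Put $N_1=N_{\mathfrak q}/\Gamma_I(N_{\mathfrak q})$, and choose $x\in I$ which is a nonzerodivisor on $N_1$ and kills $H$. Then $N_1/xN_1$ again has $H^2_I=H$ and $H^3_I=0$. Repeating this, we reach a module of dimension at most one with $H^2_I=H$. So $H=0$.

Thus $\operatorname{cd}(I,N_{\mathfrak q})\le1$. By Lemma 2, $H^2_I(N)=0$ after shrinking, and so $H^2_I(M)=0$. ∎

We come to the criterion announced at the beginning.

**Theorem 6:** $M$ satisfies $(*)$ if and only if both of the following hold:

a) For all $x,y\in R$, only finitely many $\mathfrak p\in\operatorname{Ass}H^2_{(x,y)}(M)$ satisfy $\dim M_{\mathfrak p}\ge4$.

b) For all $x_1,x_2,y\in R$ such that $(x_1,x_2)$ has height at least two in $R/\operatorname{Ann}M$, only finitely many $\mathfrak p\in\operatorname{Ass}H^3_{(x_1,x_2,y)}(M)$ satisfy $\dim M_{\mathfrak p}\ge5$.

Proof:

The conditions are clearly necessary. Suppose that they hold; we may assume $\operatorname{Ann}M=0$. By Corollary 2, each module in a) and b) has finitely many associated primes. We show by induction on $j$ that $\operatorname{Ass}H^j_I(M)$ is finite for every $I$. This is known for $j\le1$.

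Choose $x_1,\dots,x_j\in I$ such that $x_k$ avoids those associated primes of $M/(x_1,\dots,x_{k-1})M$ which do not contain $I$. The sequence is $M_{\mathfrak p}$-regular at each $\mathfrak p\in V(x_1,\dots,x_j)\setminus V(I)$. So $H^i_{(x_1,\dots,x_j)}(M)$ is $I$-torsion for $i<j$. The spectral sequence of $\Gamma_I\circ\Gamma_{(x_1,\dots,x_j)}$ then gives the isomorphism of Nagel and Schenzel [25]:
$$H^j_I(M)\cong\Gamma_I\big(H^j_{(x_1,\dots,x_j)}(M)\big).$$
It therefore suffices to treat $H^j_{(x_1,\dots,x_j)}(M)$.

$j=2$: This is a).

$j=3$: By Lemma 4 we may assume from the start that $\operatorname{ht}I\ge2$. If $\mathfrak p\supseteq(x_1,x_2)$, then either $\mathfrak p\supseteq I$ or $x_1,x_2$ is $M_{\mathfrak p}$-regular. So $\operatorname{ht}(x_1,x_2)\ge2$, and b) applies.

$j\ge4$: We use the Mayer-Vietoris argument of [14]. The ideals $J_1=(x_1,x_2)$ and $J_2=(x_3,\dots,x_j)$ have at most $j-2$ generators each. Hence $H^j_{J_1+J_2}(M)\cong H^{j-1}_{J_1\cap J_2}(M)$, and the induction hypothesis applies. ∎

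**Remark 1:** The preprint [5] asserts that $(*)$ fails for a five-dimensional regular local ring, which would contradict Corollary 3 b). It relies on the claim that $H^2_{(x,y)}$ of the ring $\mathbb F_2[[u,v,x,y]]/(u^2x^2+uvxy+v^2y^2)$ has infinitely many associated primes. That claim is false: $(x,y)$ is principal up to radical wherever $u$ or $v$ is a unit, so the module is supported at the maximal ideal. The same preprint cites a manuscript of Boix [6], which we have not seen. It may overlap with Corollary 3 b) in the regular case.

Finally we show that the bounds are optimal. Part a) of the next theorem is a known variant of Katzman's example, and the determinants in the proof come from [18] and [27]. Part b) gives a factorial example in the least dimension allowed by Corollary 3.

**Theorem 7:** Let $k$ be a field, $S=k[s,t,u,v,x,y]$ and
$$F=su^2x^2+tuvxy+sv^2y^2,\qquad G=F+z(u-x)^4\in S[z].$$
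Let $R_5$ and $R_6$ be the localizations of $S/(F)$ and $S[z]/(G)$ at the ideal of all variables. They are hypersurfaces of dimensions five and six.

a) $\operatorname{Ass}H^2_{(x,y)}(R_5)$ is infinite.

b) $R_6$ is factorial, $x,y$ is a regular sequence in it, and $\operatorname{Ass}H^3_{(x,y,z)}(R_6)$ is infinite.

Proof:

a) Put $A=k[s,t]$. Give $u,v,x,y$ degree 1 and $s,t,z$ degree 0. The module $H=H^2_{(x,y)}(S)$ has an $A$-basis consisting of the monomials $u^av^bx^{a-\alpha}y^{b-\beta}$ with $0\le a<\alpha$ and $0\le b<\beta$. For fixed $\alpha,\beta$ these span a copy of $A[U,V]/(U^\alpha,V^\beta)$, on which $F$ acts as $sU^2+tUV+sV^2$. The graded piece $H_{-4}$ is given by $a+b=(\alpha+\beta)/2-2$. We examine $F:H_{-4}\to H_0$ on each summand.

If $\alpha>\beta$, then $a+2<\alpha$, and the highest power of $U$ shows that $F$ is injective. The case $\alpha<\beta$ is symmetric. If $\alpha=\beta=n+1$, then $F$ is given by the tridiagonal $n\times n$ matrix with $t$ on the diagonal and $s$ next to it. Its determinant $\delta_n$ is monic in $t$. So $F$ is injective on $H_{-4}$, and each irreducible factor of each $\delta_n$ generates an associated prime of the $A$-module $H_0/FH_{-4}$.

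From $\delta_n=t\delta_{n-1}-s^2\delta_{n-2}$ we get
$$\delta_n(1,\zeta+\zeta^{-1})=\frac{\zeta^{n+1}-\zeta^{-n-1}}{\zeta-\zeta^{-1}} .$$
As $\bar k$ contains infinitely many roots of unity, the $\delta_n$ have infinitely many distinct irreducible factors in all. Thus $H^2_{(x,y)}(S/(F))=H/FH$ has infinitely many associated primes over $A$. Each is the contraction of an associated prime over $S$. The latter primes are homogeneous for the standard grading, in which $F$ is a form of degree five, so they survive in $R_5$.

b) We have $H^3_{(x,y,z)}(S[z]/(G))=\widetilde H/G\widetilde H$, where $\widetilde H=\bigoplus_{i\ge1}Hz^{-i}$. Suppose that $\eta\in H_0$ and
$$\eta z^{-1}=G\cdot\sum_{i=1}^m\eta_iz^{-i}.$$
In the grading of a), $G$ is homogeneous of degree 4, so we may assume that all $\eta_i\in H_{-4}$. If $m\ge2$, the coefficient of $z^{-m}$ gives $F\eta_m=0$, so $\eta_m=0$. Hence $\eta=F\eta_1$. This shows that $H_0/FH_{-4}$ embeds $A$-linearly in $\widetilde H/G\widetilde H$. Since $G$ is also a form of degree five in the standard grading, we conclude as in a).

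Put $\ell=u-x$. As $\ell\nmid F$, the polynomial $G$ is irreducible. Modulo $\ell$ it becomes $s(x^4+v^2y^2)+tvx^2y$, which is irreducible too. So $\ell$ is a prime element of the domain $S[z]/(G)$. Inverting $\ell$ gives the factorial ring $S_\ell$. By Nagata's criterion ([22], Theorem 20.2), $S[z]/(G)$ is factorial, and so is $R_6$. Finally, $G\equiv zu^4$ modulo $(x,y)$, so $(x,y)$ has height two in the Cohen-Macaulay ring $R_6$. ∎

**Remark 2:** i) The ring $R_5$ fails $(*)$, but for dimension reasons it satisfies condition b) of Theorem 6, and also condition a) with 5 in place of 4.

ii) The ring $R_6$ fails $(*)$, but it satisfies condition a), by (6) and [8]. For dimension reasons it also satisfies condition b) with 6 in place of 5. So the two conditions are independent, and both numbers in Theorem 6 are optimal.

iii) The same rings show that the bounds in Corollaries 1, 2 and 3 cannot be raised. For the nonlocal bound in Corollary 3 a), invert $s$ in $R_5$. The bounds in Theorem 4 and Theorem 5 are optimal by the examples in [13] and [4], respectively.
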